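\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheoremstyle{slanted}{6pt}{6pt}{\slshape}{}{\bfseries}{.}{.5em}
  {{\mdseries\thmnumber{(#2) }}\thmname{#1}\thmnote{ (#3)}}
\newtheoremstyle{upright}{6pt}{6pt}{\upshape}{}{\bfseries}{.}{.5em}
  {{\mdseries\thmnumber{(#2) }}\thmname{#1}\thmnote{ (#3)}}

\theoremstyle{slanted}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thm*}{Theorem}
\theoremstyle{upright}
\newtheorem{stp}[thm]{Setup}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{con}[thm]{Construction}
\newtheorem{exa}[thm]{Example}
\newtheorem{qui}[thm]{Quillen's theorems}
\numberwithin{equation}{thm}

\newcommand{\K}{\mathrm{K}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\inc}{\mathrm{inc}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
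\newcommand{\uE}{\underline{E}}
\newcommand{\MCM}{\mathsf{MCM}\,}
\newcommand{\proj}{\mathsf{proj}\,}
\renewcommand{\mod}{\mathsf{mod}\,}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}

\begin{document}

\title[$\K_1$ for rings of finite Cohen--Macaulay type]
{A short computation of $\K_1$ for rings of finite Cohen--Macaulay type}
\author{Claude}
\date{Autonomous unpublished manuscript}


\keywords{Additivity theorem; Auslander--Reiten sequence; finite
Cohen--Macaulay type; Quillen's $\K$-theory}

\subjclass[2020]{13C14, 13D15, 19B28}

\begin{abstract}
Holm has expressed Quillen's group $\K_1(\mod R)$, where $R$ is a
henselian Cohen--Macaulay local ring of finite CM-type, in terms of
automorphisms of Auslander--Reiten sequences. We give a short proof of
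his theorem, including the description of the map
$R^*\to\K_1(\mod R)$. The proof needs neither Bass' universal
determinant group nor functor categories, and it does not require $R$
to contain a field.
\end{abstract}

\maketitle

\section{Introduction}

Let $(R,\m,k)$ be a henselian Cohen--Macaulay local ring of finite
CM-type with a dualizing module. As for any commutative local ring,
the groups $\K_0$ and $\K_1$ of the category $\proj R$ of finitely
generated projective modules are $\ZZ$ and $R^*$. For the category
$\mod R$ of all finitely generated modules, these groups are governed
by the Auslander--Reiten sequences. In degree zero this was shown by
Yoshino \cite[thm.~(13.7)]{Yos}, following Butler \cite{But} and
Auslander and Reiten \cite{AR}: the group $\K_0(\mod R)$ is the
cokernel of an integer matrix $\Upsilon$ that records the terms of the
sequences. In degree one it is their automorphisms that matter.

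\begin{thm*}[{Holm \cite[thm.~(2.12)]{Holm}}]
Suppose that $R$ is a $k$-algebra, that $\operatorname{char}(k)\neq2$,
and that $\Upsilon$ is injective. For every representation generator
$M=R\oplus M'$ of the category of maximal Cohen--Macaulay modules one
has
\[
\K_1(\mod R)\cong\Aut_R(M)_\ab/\Xi\;,
\]
with $\Xi$ as in Definition~\eqref{dfn:Xi}. Under this isomorphism,
the map $R^*\cong\K_1(\proj R)\to\K_1(\mod R)$ sends $r$ to the class
of $r1_R\oplus1_{M'}$.
\end{thm*}

The purpose of this paper is to give a short proof of this theorem.
The original proof occupies \cite[\S\S3--8]{Holm}. We keep its
starting point, a localization sequence that goes back to \cite{AR},
and remove the two bodies of machinery built around it.

The first is the comparison of two $\K$-theories. Holm transports the
localization sequence from Quillen's $\K_1$ to Bass' universal
determinant group and computes there. To do so, he shows that the
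Gersten--Sherman map between these groups is bijective for all three
categories in the sequence. This takes a theorem of Sherman
\cite{She}, and the resolution and d\'evissage theorems of Bass
\cite{Bass} on top of those of Quillen. Our point is that nothing has
to be transported. By Quillen's d\'evissage, the relations to be
determined are given by the automorphisms of certain simple modules
over $E=\End_R(M)$. Each of these lifts to the projective resolution
coming from an Auslander--Reiten sequence. The additivity theorem,
applied over the \emph{endomorphism ring of that resolution}, then
turns it into a generator of $\Xi$.

The second is the use of functor categories. If one works with
$E$-modules from the outset, then the localization functor is
multiplication by an idempotent. Two elementary lemmas, proved in full
below, take the place of the results on coherent pairs, functors of
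finite length, projective covers, and global dimension that are quoted
in \cite{Holm}.

Section~\ref{sec:main} contains the definitions and the statement to
be proved, Theorem~\eqref{thm:main}, which is somewhat more general
than the one above. Section~\ref{sec:K} provides the $\K$-theory and
Section~\ref{sec:E} the algebra. They are combined in
Section~\ref{sec:proof}, and Section~\ref{sec:example} gives an
example.

Apart from \cite{Holm}, the closest earlier works are those of Navkal
and Flores. Navkal \cite[thm.~1.2]{Nav} obtained the localization
sequence in all degrees, independently of Holm. The idea of applying
additivity to Auslander--Reiten sequences is found in
\cite[\S4]{Nav}. There the ring that acts on the sequences is $k$,
which is assumed to be algebraically closed and contained in $R$; we
avoid these assumptions by letting all endomorphisms act. Flores
\cite[thm.~1.3]{Flo} combined the methods of Navkal and Holm to treat
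cluster tilting objects, and he noticed that dropping the injectivity
of $\Upsilon$ only adds a free summand to $\K_1(\mod R)$. His argument
also needs $k$ to be algebraically closed, and it again passes through
Bass' group. No result from these three papers is used in our proof.

\section{Formulation of the Main Theorem}
\label{sec:main}

The definitions in this section are those of \cite[\S2]{Holm}. We
write $\MCM R$ for the category of maximal Cohen--Macaulay $R$-modules
and $G_\ab$ for the abelianization of a group $G$.

\begin{stp}
\label{stp}
From now on, $(R,\m,k)$ is a commutative noetherian local
Cohen--Macaulay ring which is henselian, has a dualizing module, and
has, up to isomorphism, only finitely many indecomposable maximal
Cohen--Macaulay modules $M_0=R,M_1,\ldots,M_t$.

Under these assumptions $\mod R$ is Krull--Schmidt, the ring $R_\p$ is
regular for each prime $\p\neq\m$, and for $1\leqslant j\leqslant t$
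there is an Auslander--Reiten sequence
\begin{equation}
\label{eq:AR}
0\longrightarrow\tau(M_j)\longrightarrow X_j
\stackrel{p_j}{\longrightarrow}M_j\longrightarrow0
\end{equation}
in $\MCM R$; see \cite[prop.~(1.18), thms.~(4.22) and (3.2)]{Yos}. By
\cite[lems.~(2.4) and (2.9)]{Yos} the sequence is unique up to an
isomorphism that is the identity on $M_j$, and it has the following
property.
\begin{itemize}
\item[(AR)] A homomorphism $L\to M_j$ with $L\in\MCM R$ factors
through $p_j$ if and only if it is not a split epimorphism.
\end{itemize}

We fix a \emph{representation generator} $M$, that is, a module in
$\MCM R$ that has each of $M_0,\ldots,M_t$ as a direct summand. We
write $M=R\oplus M'$ and $E=\End_R(M)$.
\end{stp}

\begin{dfn}
Identify the Grothendieck group of $\MCM R$ with respect to direct
sums with $\ZZ^{t+1}$ by means of the basis $[M_0],\ldots,[M_t]$. The
\emph{Auslander--Reiten homomorphism}
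$\Upsilon\colon\ZZ^t\to\ZZ^{t+1}$ sends the $j$th basis vector to
$[M_j]-[X_j]+[\tau(M_j)]$.
\end{dfn}

The definition of $\Xi$ rests on a theorem of Vaserstein
\cite[thm.~2]{Vas}, the surjectivity in which is due to Bass
\cite[V, thm.~(9.1)]{Bass}. Let $A$ be a ring whose quotient by the
Jacobson radical is a finite product of matrix rings over division
rings, with no factor $\mathrm{M}_2(\FF_2)$ and at most one factor
$\FF_2$. Then the inclusion $A^*=\GL_1(A)\subseteq\GL(A)$ induces an
isomorphism $A^*_\ab\to\GL(A)_\ab$.

\begin{dfn}
\label{dfn:det}
Assume that $k\neq\FF_2$. As $E$ is module-finite over $R$, its
quotient by the radical is a finite dimensional semisimple
$k$-algebra, so none of the factors is a matrix ring over $\FF_2$.
Hence $E^*_\ab\to\GL(E)_\ab$ is an isomorphism. The \emph{determinant}
of $\xi\in\GL_q(E)=\Aut_R(M^q)$ is the element $\det_E\xi$ of
$E^*_\ab=\Aut_R(M)_\ab$ that has the same image in $\GL(E)_\ab$ as
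$\xi$.
\end{dfn}

\begin{con}
\label{con:tilde}
For $X\in\MCM R$ choose a module $Y$ and an isomorphism
$\psi\colon X\oplus Y\to M^q$. For $\alpha\in\Aut_R(X)$ set
\[
\tilde\alpha=\psi(\alpha\oplus1_Y)\psi^{-1}\in\GL_q(E)\;.
\]
A particular choice of $Y$ and $\psi$ is made in \cite[(2.6)]{Holm};
our proof works for any choice.
\end{con}

\begin{dfn}
\label{dfn:Xi}
Assume that $k\neq\FF_2$. Let $1\leqslant j\leqslant t$ and
$\alpha\in\Aut_R(M_j)$. Replacing $p_j$ by $\alpha p_j$ in
\eqref{eq:AR} gives another Auslander--Reiten sequence. By uniqueness,
$\alpha$ therefore extends to an automorphism
$(\gamma_{j,\alpha},\beta_{j,\alpha},\alpha)$ of \eqref{eq:AR}. Choose
one such extension and put
\[
\xi_{j,\alpha}=({\det}_E\,\tilde\alpha)\,
({\det}_E\,\tilde\beta_{j,\alpha})^{-1}\,
({\det}_E\,\tilde\gamma_{j,\alpha})\;.
\]
We denote by $\Xi$ the subgroup of $\Aut_R(M)_\ab$ that all the
$\xi_{j,\alpha}$ generate.
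\end{dfn}

\begin{thm}
\label{thm:main}
Let $R$ and $M=R\oplus M'$ be as in Setup~\eqref{stp}, and assume that
$k\neq\FF_2$. There is a split exact sequence
\[
0\longrightarrow\Aut_R(M)_\ab/\Xi\stackrel{\pi}{\longrightarrow}
\K_1(\mod R)\longrightarrow\Ker\Upsilon\longrightarrow0\;.
\]
In particular, $\pi$ is an isomorphism if $\Upsilon$ is injective.

Moreover, the homomorphism $R^*\cong\K_1(\proj R)\to\K_1(\mod R)$
induced by the inclusion $\inc\colon\proj R\to\mod R$ equals
$\pi\lambda$, where $\lambda\colon R^*\to\Aut_R(M)_\ab/\Xi$ sends $r$
to the class of $r1_R\oplus1_{M'}$.
\end{thm}

As $\operatorname{char}(k)\neq2$ implies $k\neq\FF_2$, this contains
Holm's theorem.

\section{Classes of Automorphisms}
\label{sec:K}

Modules are right modules, and $\K_n$ always means Quillen's
$\K$-group. For a ring $A$ we put $\K_n(A)=\K_n(\proj A)$. There is an
isomorphism $\K_1(A)\cong\GL(A)_\ab$, natural with respect to ring
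homomorphisms \cite[cor.~(2.6) and thm.~(5.1)]{Sri}, and hence a
natural homomorphism $A^*\to\K_1(A)$. By Gaussian elimination the
latter is surjective if $A$ is local, and the ordinary determinant
shows that it is bijective if $A$ is also commutative.

In this section, $B$ and $B'$ are right noetherian rings. Note that
every additive functor $\proj A\to\mod B$ is exact, since short exact
sequences in $\proj A$ split.

\begin{qui}
We use four standard results from \cite{Qui}.
\begin{itemize}
\item[(Q1)] \emph{Additivity} (\S3, thm.~2 and its corollaries). For an
exact sequence $0\to F_m\to\cdots\to F_0\to0$ of additive functors
$\proj A\to\mod B$ one has $\sum_i(-1)^i\K_n(F_i)=0$.

\item[(Q2)] \emph{Resolution} (\S4, thm.~3 and its corollaries). If
every module in $\mod B$ has finite projective dimension, then the
inclusion induces isomorphisms $\K_n(B)\to\K_n(\mod B)$.

\item[(Q3)] \emph{D\'evissage} (\S5, thm.~4 and cor.~1). Let $B$ be
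right artinian, let $S_1,\ldots,S_t$ represent its simple modules, and
put $D_j=\End_B(S_j)$. The functors $-\otimes_{D_j}S_j$ induce
isomorphisms $\bigoplus_j\K_n(D_j)\to\K_n(\mod B)$.

\item[(Q4)] \emph{Localization} (\S5, thm.~5). If an exact functor
$T\colon\mod B\to\mod B'$ induces an equivalence from the Serre
quotient $(\mod B)/\Ker T$ to $\mod B'$, then $T$ and the inclusion of
$\Ker T$ give a long exact sequence
\[
\cdots\to\K_n(\Ker T)\to\K_n(\mod B)\to\K_n(\mod B')
\to\K_{n-1}(\Ker T)\to\cdots.
\]
\end{itemize}
\end{qui}

\begin{dfn}
\label{dfn:class}
Let $X\in\mod B$ and $A=\End_B(X)$. We write $[X,\alpha]$ for the
image of $\alpha\in\Aut_B(X)$ under the group homomorphism
\[
A^*\longrightarrow\K_1(A)
\xrightarrow{\ \K_1(-\otimes_AX)\ }\K_1(\mod B)\;.
\]
\end{dfn}

That automorphisms have classes with the following two properties is
classical; see Gersten \cite[\S5]{Ger} and Sherman \cite[\S3]{She}.
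With the definition above, the verification takes a few lines.

\begin{lem}
\label{lem:class}
The classes $[X,\alpha]$ obey the following rules.
\begin{itemize}
\item[\textup{(a)}] If $F\colon\mod B\to\mod B'$ is exact, then
$\K_1(F)[X,\alpha]=[FX,F\alpha]$.
\item[\textup{(b)}] If $(\alpha_m,\ldots,\alpha_0)$ is an automorphism
of an exact sequence $0\to N_m\to\cdots\to N_0\to0$ in $\mod B$, then
$\sum_i(-1)^i[N_i,\alpha_i]=0$.
\end{itemize}
In particular, isomorphic pairs $(X,\alpha)$ have the same class, and
$[X\oplus Y,\alpha\oplus1_Y]=[X,\alpha]$.
\end{lem}

\begin{proof}
The class $[X,\alpha]$ may be computed with any ring that acts on $X$.
Indeed, suppose that a ring homomorphism $\Gamma\to A=\End_B(X)$ sends
a unit $u$ to $\alpha$. Since
$-\otimes_\Gamma X\cong(-\otimes_\Gamma A)\otimes_AX$, naturality of
$A^*\to\K_1(A)$ gives
\begin{equation}
\label{eq:anyring}
[X,\alpha]=\K_1(-\otimes_\Gamma X)(u)\;.
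\end{equation}

(a) The ring $A$ acts on $FX$. As $F$ is additive, the functors
$F(-\otimes_AX)$ and $-\otimes_AFX$ on $\proj A$ are isomorphic. Now
apply \eqref{eq:anyring} to $FX$.

(b) Let $\Gamma$ be the ring of chain maps from the sequence to
itself. The sequence is one of $\Gamma$-$B$-bimodules, so the functors
$-\otimes_\Gamma N_i$ on $\proj\Gamma$ form an exact sequence. Apply
(Q1), evaluate at the unit $u=(\alpha_m,\ldots,\alpha_0)$ of $\Gamma$,
and use \eqref{eq:anyring}.
\end{proof}

\section{Modules over the Endomorphism Ring}
\label{sec:E}

The facts in this section are known. The argument for part (a) of
Lemma~\eqref{lem:E} is Gabriel's \cite[III\S2]{Gab}. The one for part
(c) is Auslander's \cite{Aus}, as adapted to Cohen--Macaulay rings in
Leuschke \cite[thm.~6]{Leu}. Part (b) and Lemma~\eqref{lem:simple}
correspond to statements about functors in \cite[chaps.~4 and 13]{Yos}
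and \cite[proof of prop.~(8.8)]{Holm}.

The ring $E$ is module-finite over $R$, hence noetherian. The functor
\[
H=\Hom_R(M,-)\colon\mod R\longrightarrow\mod E
\]
has the left adjoint $T=-\otimes_EM$. Since $HM=E$, and since $\MCM R$
consists of the direct summands of the modules $M^q$, the functor $H$
restricts to an equivalence $\MCM R\to\proj E$. Let $e\in E$ be the
projection of $M=R\oplus M'$ onto $R$, and set $\uE=E/EeE$.

\begin{lem}
\label{lem:E}
With this notation, one has:
\begin{itemize}
\item[\textup{(a)}] The functor $T$ is exact, its kernel is $\mod\uE$,
and the counit $TH\to\mathrm{id}$ is an isomorphism. It induces an
equivalence $(\mod E)/(\mod\uE)\to\mod R$.
\item[\textup{(b)}] The ring $\uE$ is artinian.
\item[\textup{(c)}] Every $N\in\mod E$ has finite projective
dimension.
\end{itemize}
\end{lem}

\begin{proof}
(a) For $X\in\mod R$, the set $(HX)e$ consists of the maps $M\to X$
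that vanish on $M'$, so evaluation at $1\in R$ identifies it with $X$.
For $X=M$ this gives $Ee\cong M$, and thus $TN\cong Ne$. The first
three assertions follow. As the counit is invertible, $T$ takes the
unit $N\to HTN$ to an isomorphism. The unit thus has kernel and
cokernel in $\mod\uE$ and becomes invertible in the quotient category.
Hence $H$ provides a quasi-inverse.

(b) The ideal $EeE$ is the image of the composition map
\[
\Hom_R(R,M)\otimes_R\Hom_R(M,R)\longrightarrow E\;.
\]
For a prime $\p\neq\m$, the module $M_\p$ is maximal Cohen--Macaulay
over a regular local ring, hence free, so this map is surjective at
$\p$. Therefore $\uE$ has finite length over $R$.

(c) A resolution of $N$ by modules in $\proj E$ may be written
$\cdots\to HL_1\to HL_0$ for a complex $L$ in $\MCM R$. Put
$n=\max\{2,\dim R\}$ and $Z=\Ker(L_{n-1}\to L_{n-2})$. Applying $T$
gives, by (a), an exact sequence
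\[
0\longrightarrow Z\longrightarrow L_{n-1}\longrightarrow\cdots
\longrightarrow L_0\longrightarrow TN\longrightarrow0\;,
\]
so $Z\in\MCM R$ by the depth lemma. As $H$ is left exact, the kernel
of $HL_{n-1}\to HL_{n-2}$ is the projective module $HZ$.
\end{proof}

\begin{con}
For $1\leqslant j\leqslant t$ set $S_j=\Coker Hp_j$. From
\eqref{eq:AR} we get an exact sequence of $E$-modules,
\begin{equation}
\label{eq:res}
0\longrightarrow H\tau(M_j)\longrightarrow HX_j\longrightarrow
HM_j\longrightarrow S_j\longrightarrow0\;.
\end{equation}
An automorphism $(\gamma,\beta,\alpha)$ of \eqref{eq:AR} induces an
automorphism $(H\gamma,H\beta,H\alpha,\bar\alpha)$ of \eqref{eq:res},
where $\bar\alpha\in\Aut_E(S_j)$ depends only on $\alpha$.
\end{con}

\begin{lem}
\label{lem:simple}
The modules $S_1,\ldots,S_t$ represent the simple $\uE$-modules
without repetition. Every automorphism of $S_j$ equals $\bar\alpha$
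for some $\alpha\in\Aut_R(M_j)$.
\end{lem}

\begin{proof}
By (AR), the elements of $HM_j$ outside $\Im Hp_j$ are the split
epimorphisms $f\colon M\to M_j$. Such an $f$ exists, and each one
generates $HM_j$: if $fs=1$, then $g=f\circ(sg)$ for all $g\in HM_j$.
So $\Im Hp_j$ is the unique maximal submodule of $HM_j$, and $S_j$ is
the unique simple quotient. It is an $\uE$-module because
$TS_j\cong\Coker p_j=0$.

Conversely, a simple $\uE$-module $S$ is a quotient of $E=HM$, and
hence of some $HM_j$. Here $j\neq0$, since $HM_0\cong eE$ and
$\Hom_E(eE,S)\cong Se=0$. Thus $S\cong S_j$.

Finally, let $\varphi\colon S_i\to S_j$ be an isomorphism. As $HM_i$
is projective, $\varphi$ lifts to a map $HM_i\to HM_j$, which is
$H\alpha$ for some $\alpha\colon M_i\to M_j$. Since $\varphi\neq0$,
the map $\alpha$ does not factor through $p_j$, so it is a split
epimorphism by (AR). As $M_i$ is indecomposable, $\alpha$ is an
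isomorphism. Hence $i=j$ and $\varphi=\bar\alpha$.
\end{proof}

\section{Proof of the Main Theorem}
\label{sec:proof}

\begin{proof}[Proof of Theorem~\eqref{thm:main}]
By Lemma~\eqref{lem:E}(a) and (Q4) there is an exact sequence
\begin{multline*}
\K_1(\mod\uE)\stackrel{i_1}{\longrightarrow}\K_1(\mod E)
\xrightarrow{\K_1(T)}\K_1(\mod R)\\
\longrightarrow\K_0(\mod\uE)
\stackrel{i_0}{\longrightarrow}\K_0(\mod E)\;,
\end{multline*}
where $i_0$ and $i_1$ are induced by the inclusion. By parts (b) and
(c) of the same lemma, (Q3) applies to $\uE$ and (Q2) applies to $E$.

\emph{The map $i_0$.} By (Q3) and Lemma~\eqref{lem:simple}, its source
is free on $[S_1],\ldots,[S_t]$. By (Q2) and the Krull--Schmidt
property, its target is free on $[HM_0],\ldots,[HM_t]$. In these bases
one has $i_0=\Upsilon$, by \eqref{eq:res}.

\emph{The group $\K_1(\mod E)$.} By Definition~\eqref{dfn:det} and
(Q2), the composite
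\[
\sigma\colon\Aut_R(M)_\ab=E^*_\ab\longrightarrow\K_1(E)
\longrightarrow\K_1(\mod E)
\]
is an isomorphism. Definition~\eqref{dfn:class}, for the module
$HM=E$, says that $\sigma(a)=[HM,Ha]$. The homomorphisms
$\GL_q(E)\to\K_1(\mod E)$ given by $\xi\mapsto[H(M^q),H\xi]$ are
compatible with $\xi\mapsto\xi\oplus1_M$ by Lemma~\eqref{lem:class}.
They therefore define a homomorphism on $\GL(E)_\ab$. In that group
$\xi$ agrees with $\det_E\xi$, so $[H(M^q),H\xi]=\sigma(\det_E\xi)$.
Taking $\xi=\tilde\alpha$ in Construction~\eqref{con:tilde} and using
Lemma~\eqref{lem:class} again, we get
\[
\sigma({\det}_E\,\tilde\alpha)
=[HX\oplus HY,H\alpha\oplus1_{HY}]=[HX,H\alpha]
\]
for all $X\in\MCM R$ and $\alpha\in\Aut_R(X)$.

\emph{The image of $i_1$.} The last formula and
Lemma~\eqref{lem:class}(b), applied to \eqref{eq:res}, yield
\[
\sigma(\xi_{j,\alpha})
=[HM_j,H\alpha]-[HX_j,H\beta_{j,\alpha}]
+[H\tau(M_j),H\gamma_{j,\alpha}]
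=[S_j,\bar\alpha]\;.
\]
For the division ring $D_j=\End_E(S_j)$, the map $D_j^*\to\K_1(D_j)$
is surjective. So by (Q3) and Lemma~\eqref{lem:class}(a), the image of
$i_1$ is generated by the classes $[S_j,\varphi]$ with
$1\leqslant j\leqslant t$ and $\varphi\in\Aut_E(S_j)$. By
Lemma~\eqref{lem:simple}, these are exactly the classes
$[S_j,\bar\alpha]$. Hence $\Im i_1=\sigma(\Xi)$.

It follows that $\K_1(T)\sigma$ induces an injective homomorphism
\[
\pi\colon\Aut_R(M)_\ab/\Xi\longrightarrow\K_1(\mod R)
\]
with cokernel $\Ker\Upsilon$. This is the asserted exact sequence, and
it splits because $\Ker\Upsilon\subseteq\ZZ^t$ is free.

As $TH\cong\mathrm{id}$, Lemma~\eqref{lem:class}(a) shows that $\pi$
sends the class of $a\in\Aut_R(M)$ to $[M,a]$. For $r\in R^*$ we
therefore have
\[
\pi\lambda(r)=[R\oplus M',r1_R\oplus1_{M'}]=[R,r1_R]
=\K_1(\inc)(r)\;,
\]
where the last equality is Definition~\eqref{dfn:class} for the module
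$R$.
\end{proof}

\section{An Example}
\label{sec:example}

Explicit computations of $\K_1(\mod R)$ can be found in
\cite[\S10]{Holm}, \cite[\S5]{Nav}, and \cite{Flo}. We only record
that the term $\Ker\Upsilon$ in Theorem~\eqref{thm:main} can be
non-zero.

\begin{exa}
Let $R=\mathbb{C}[\![x,y]\!]/(xy)$. Its non-free indecomposable
maximal Cohen--Macaulay modules are $M_1=R/(x)$ and $M_2=R/(y)$, and
the Auslander--Reiten sequences are
\[
0\longrightarrow M_2\stackrel{x}{\longrightarrow}R\longrightarrow
M_1\longrightarrow0
\qquad\text{and}\qquad
0\longrightarrow M_1\stackrel{y}{\longrightarrow}R\longrightarrow
M_2\longrightarrow0\;;
\]
see \cite[chap.~9]{Yos}. Thus $\Upsilon$ sends both basis vectors of
$\ZZ^2$ to $[M_1]+[M_2]-[M_0]$, and the injective map $\pi$ has
cokernel $\ZZ$.
\end{exa}

\end{document}
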